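\documentclass[11pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsfonts,amsthm,enumerate,hyperref}

\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\TFA}{\mathrm{TFA}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\D}{\mathrm{D}}
\newcommand{\Bbox}{\,\Box\,}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}

\begin{document}


\title[A criterion for the stability of nontrivial graph pairs]{A complete criterion for the stability of nontrivial graph pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A graph pair $(\Gamma,\Sigma)$ is stable if $\mathrm{Aut}(\Gamma\times\Sigma)=\mathrm{Aut}(\Gamma)\times\mathrm{Aut}(\Sigma)$, and a graph $\Gamma$ is stable if $(\Gamma,K_2)$ is. Wang, Qin and Xia conjectured that a loopless nontrivial pair $(\Gamma,\Sigma)$ with $\Sigma$ bipartite is stable exactly when $\Gamma$ is. We show that the conjecture is false, and that the graphs in the smallest counterexample have $12$ and $4$ vertices. We then find all the exceptions: for every nontrivial pair, finite or infinite, with or without loops, we give a necessary and sufficient condition for stability in terms of the stability of $\Gamma$ and the factors of $\Gamma$ and $\Sigma$. For finite graphs, we also count the unexpected automorphisms, determine which graphs occur in an exception, and prove the conjecture whenever one of the two graphs is vertex-transitive or edge-transitive.
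\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Graphs in this paper are undirected, have at least one edge and have no multiple edges. They may have loops, and they may be infinite unless we say otherwise. We write $A(\Gamma)$ for the set of ordered pairs of adjacent vertices of a graph $\Gamma$, and $P_n$ for the path on $n$ vertices.

The \emph{direct product} $\Gamma\times\Sigma$ has vertex set $V(\Gamma)\times V(\Sigma)$, two vertices being adjacent when they are adjacent in both coordinates. The graphs $\Gamma$ and $\Sigma$ are \emph{direct factors} of every graph isomorphic to $\Gamma\times\Sigma$. Letting automorphisms act coordinatewise gives
\begin{equation}\label{eq:direct}
\Aut(\Gamma)\times\Aut(\Sigma)\leq\Aut(\Gamma\times\Sigma).
\end{equation}
Automorphisms outside this subgroup are called \emph{unexpected}. Following~\cite{QXZZ2021}, the pair $(\Gamma,\Sigma)$ is \emph{stable} if there are none, and \emph{unstable} otherwise. A single graph $\Gamma$ is \emph{stable}~\cite{MSZ1989} if $(\Gamma,K_2)$ is stable.

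Two graphs are \emph{coprime} if they share no direct factor with more than one vertex, and a graph is \emph{twin-free} if distinct vertices have distinct neighborhoods. Consider two finite connected twin-free graphs. If both are non-bipartite, then they form a stable pair precisely when they are coprime~\cite[Theorem~8.18]{HIK2011}. If both are bipartite and different from $K_2$, then the automorphism group of their product has recently been described by Wang~\cite{Wang2026}. Our subject is the mixed case.

\begin{definition}[{\cite[Definition~1.1]{WQX2025}}]
A pair of coprime connected twin-free graphs is \emph{nontrivial} if one of the graphs is bipartite and the other is not.
\end{definition}

Since the stability of single graphs is itself a hard problem, the aim is to reduce the stability of nontrivial pairs to it. Qin, Xia and Zhou posed this problem, and Wang, Qin and Xia proposed an answer.

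\begin{question}[{\cite[Question~19]{QXZ2024}}]\label{que}
For which nontrivial pairs $(\Gamma,\Sigma)$ with $\Sigma$ bipartite is the stability of $(\Gamma,\Sigma)$ equivalent to that of $\Gamma$?
\end{question}

\begin{conjecture}[{\cite[Conjecture~1.3]{WQX2025}}]\label{conj}
The equivalence in Question~\ref{que} holds for all nontrivial pairs of finite loopless graphs.
\end{conjecture}

By~\cite[Theorem~1.4]{WQX2025}, the stability of the pair always implies that of $\Gamma$, and the same theorem gives sufficient conditions for the converse in terms of Cartesian skeletons. Earlier sufficient conditions are due to Morris~\cite{Morris2021} and to Gan, Liu and Xia~\cite{GLX2025}. The strongest result known to us is that of Wang and Gao~\cite[Theorem~1.3]{WG2026}, who proved Conjecture~\ref{conj} when no prime direct factor of $\Gamma$ has a loop. We show that the conjecture fails in general.

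\begin{theorem}\label{thm:counter}
Let $\Lambda_0$ be the star $K_{1,3}$ with a loop added at every vertex except one leaf. Then $\Lambda_0\times K_3$ is loopless and stable, while $(\Lambda_0\times K_3,P_4)$ is nontrivial and unstable. Moreover, every counterexample $(\Gamma,\Sigma)$ to Conjecture~\ref{conj} has $|V(\Gamma)|\geq12$ and $|V(\Sigma)|\geq4$, with equality only for $\Gamma\cong\Lambda_0\times K_3$ and $\Sigma\cong P_4$ respectively.
\end{theorem}

Call a nontrivial pair $(\Gamma,\Sigma)$ with $\Sigma$ bipartite \emph{exceptional} if $\Gamma$ is stable and $(\Gamma,\Sigma)$ is not. To describe all exceptional pairs, we need to keep track of the order of a bipartition.

A \emph{bigraph} $B$ consists of two sets $U(B)$ and $W(B)$, its first and second \emph{parts}, and a nonempty edge set $E(B)\subseteq U(B)\times W(B)$. We also view $B$ as a bipartite graph on the disjoint union of its parts. Conversely, a bipartite graph is regarded as a bigraph by fixing an ordered bipartition. Isomorphisms of bigraphs are required to send first part to first part. The automorphism group of the bigraph $B$ is denoted by $\Aut^+(B)$, and $B$ is \emph{rigid} if $\Aut^+(B)=1$. For instance, $P_4$ is rigid. The \emph{double cover} $\D\Gamma$ of a graph $\Gamma$ is the bigraph with both parts equal to $V(\Gamma)$ and edge set $A(\Gamma)$; as a graph, it is $\Gamma\times K_2$.

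The \emph{fibre product} $B\star C$ of bigraphs (see~\cite{Wang2026}) has parts $U(B)\times U(C)$ and $W(B)\times W(C)$, with adjacency required in both coordinates. Its unit is $K_2$. The bigraphs $B$ and $C$ are \emph{fibre factors} of every bigraph isomorphic to $B\star C$. Two bigraphs are \emph{fibre-coprime} if $K_2$ is their only common fibre factor, and $Q\not\cong K_2$ is \emph{fibre-prime} if $Q\cong B\star C$ forces $B\cong K_2$ or $C\cong K_2$.

\begin{definition}\label{def:twisted}
The \emph{twisted square} $\Lambda(B)$ of a bigraph $B$ is the graph on $U(B)\times W(B)$ in which $(u,w)$ and $(u',w')$ are adjacent when both $(u,w')$ and $(u',w)$ lie in $E(B)$.
\end{definition}

Our main result answers Question~\ref{que} in full.

\begin{theorem}\label{thm:main}
Let $(\Gamma,\Sigma)$ be a nontrivial pair of finite or infinite graphs, with $\Sigma$ bipartite. Then the following are equivalent:
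\begin{enumerate}[\rm(a)]
\item\label{main-a} $(\Gamma,\Sigma)$ is stable;
\item\label{main-b} $\Gamma$ is stable, and $\D\Gamma$ is fibre-coprime to $\Sigma$;
\item\label{main-c} $\Gamma$ is stable, and $\Sigma$ has no rigid fibre factor $B\not\cong K_2$ such that $\Lambda(B)$ is a direct factor of $\Gamma$.
\end{enumerate}
\end{theorem}

Every twisted square has a loop, so Theorem~\ref{thm:main} contains the theorem of Wang and Gao. When $B$ is a double cover, the graph $\Lambda(B)$ and an unexpected automorphism of $\Lambda(B)\times B$ already appear in their paper~\cite[Definition~5.1 and Lemma~5.2]{WG2026}, as a source of examples with loops. The graph $\Lambda_0\cong\Lambda(P_4)$ belongs to their family. The point of Theorem~\ref{thm:counter} is that a further factor removes the loops without destroying stability or coprimality, and the point of Theorem~\ref{thm:main} is that twisted squares of general rigid bigraphs account for every exception.

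For finite graphs, the equivalence of~\eqref{main-a} and~\eqref{main-b} has a quantitative form. Let $\iota(\Gamma,\Sigma)$ be the index of the subgroup in~\eqref{eq:direct}. Wang~\cite[Theorems~1.3 and~1.4]{Wang2026} proved that a finite connected twin-free bigraph has a unique factorization into fibre-primes, and that isomorphisms permute the prime coordinates. The next formula is a short consequence; the case where $\D\Gamma$ and $\Sigma$ are non-isomorphic fibre-primes is treated in~\cite{Wang2026}.

\begin{theorem}\label{thm:index}
Let $\Gamma$ and $\Sigma$ be finite connected twin-free graphs, with $\Gamma$ non-bipartite and $\Sigma$ bipartite. For each isomorphism type $Q$ of fibre-prime bigraph, let $a_Q$ and $b_Q$ be its multiplicities in $\D\Gamma$ and $\Sigma$ respectively. Then
\[
\iota(\Gamma,\Sigma)=\iota(\Gamma,K_2)\prod_Q\binom{a_Q+b_Q}{a_Q}.
\]
\end{theorem}

Several earlier results fix one member of the pair, such as a complete graph or a cycle, and allow the other to vary~\cite{GLX2025,WQX2025}. We settle this problem for every choice of the fixed graph. In particular, part~\eqref{fixed-a} below determines the graphs called Sym-prime in~\cite{WG2026}.

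\begin{theorem}\label{thm:fixed}
The following statements hold for finite connected twin-free graphs:
\begin{enumerate}[\rm(a)]
\item\label{fixed-a} A stable non-bipartite graph $\Gamma$ lies in an exceptional pair if and only if some twisted square with more than one vertex is a direct factor of $\Gamma$.
\item\label{fixed-b} A bipartite graph $\Sigma$ lies in an exceptional pair if and only if it has a rigid fibre-prime factor $Q$ such that $\Lambda(Q)$ is not a direct factor of $\Sigma$. In this case $\Sigma$ lies in infinitely many loopless exceptional pairs.
\end{enumerate}
\end{theorem}

For example, a path $P_n$ with $n\geq4$ occurs in a counterexample to Conjecture~\ref{conj} exactly when $n$ is even. On the other hand, the conjecture survives for many natural classes. Below, $S(\Gamma)$ is the Cartesian skeleton of $\Gamma$; the relevant terms are recalled in Section~\ref{sec:prelim}.

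\begin{corollary}\label{cor:positive}
Let $(\Gamma,\Sigma)$ be a nontrivial pair of finite graphs with $\Sigma$ bipartite. Each of the following conditions ensures that $(\Gamma,\Sigma)$ is stable if and only if $\Gamma$ is stable:
\begin{enumerate}[\rm(a)]
\item\label{pos-a} one of $\Gamma$ and $\Sigma$ is vertex-transitive or edge-transitive;
\item\label{pos-b} there is no divisor $m\geq3$ of $|E(\Sigma)|$ such that $m^2$ divides $|A(\Gamma)|$;
\item\label{pos-c} $S(\Gamma)$ is Cartesian-coprime to at least one component of $S(\Sigma)$;
\item\label{pos-d} $\Sigma$ is not rigid, and either $\Sigma$ has no $4$-cycle or some component of $S(\Sigma)$ is Cartesian-prime.
\end{enumerate}
\end{corollary}

Part~\eqref{pos-c} improves~\cite[Theorem~1.4(b)]{WQX2025}, which requires coprimality to both components and an automorphism of $\Sigma$ exchanging the parts. Part~\eqref{pos-d} is a replacement for~\cite[Theorem~1.4(c)]{WQX2025}, which is not correct as stated (see Subsection~\ref{subsec:correction}).

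Section~\ref{sec:prelim} collects basic facts. Our two tools, a refinement property of fibre products and a decomposition of graphs involving twisted squares, are developed in Sections~\ref{sec:refine} and~\ref{sec:twisted}. Theorems~\ref{thm:main} and~\ref{thm:index} are proved in Section~\ref{sec:main}, and the remaining results in Section~\ref{sec:exceptional}.

\section{Preliminaries}\label{sec:prelim}

Maps act on the right, and $N(x)$ denotes the neighborhood of $x$ in the graph or bigraph to which $x$ belongs. The \emph{opposite} $B^\op$ of a bigraph $B$ is obtained by interchanging the two parts. For graphs $\Gamma$ and $\Delta$ and a bigraph $\Sigma$, the definitions give
\begin{equation}\label{eq:basic}
(\D\Gamma)^\op=\D\Gamma,\qquad \D(\Gamma\times\Delta)=\D\Gamma\star\D\Delta,\qquad \Gamma\times\Sigma=\D\Gamma\star\Sigma,
\end{equation}
where the first part of $\Gamma\times\Sigma$ is taken to be $V(\Gamma)\times U(\Sigma)$. The finite case of the next lemma can be found in~\cite[Section~2]{Wang2026}.

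\begin{lemma}\label{lem:bigraph}
Let $B$ and $C$ be bigraphs.
\begin{enumerate}[\rm(a)]
\item\label{big-a} $B\star C$ is connected and twin-free if and only if both $B$ and $C$ are.
\item\label{big-b} If $B\not\cong K_2$ is connected and twin-free, then $B$ has at least three edges, and each part has at least two vertices, one of which has degree at least two.
\item\label{big-c} If $B\not\cong K_2$ is connected and twin-free and has no $4$-cycle, then $B$ is fibre-prime.
\end{enumerate}
\end{lemma}

\begin{proof}
If $B\star C$ is connected, then so are its projections $B$ and $C$. Conversely, let $B$ and $C$ be connected. Given two vertices of $B\star C$, their coordinates are joined by walks in $B$ and $C$ whose lengths have the same parity. Going back and forth along an edge makes the lengths equal, and gives a walk in $B\star C$. In the connected case all neighborhoods are nonempty, so $N((b,c))=N(b)\times N(c)$ determines $N(b)$ and $N(c)$. This proves~\eqref{big-a}.

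If a connected bigraph has a part of size one, then all vertices of the other part have the same neighborhood. Hence in~\eqref{big-b} both parts have at least two vertices, and connectivity gives at least three edges. A path between two vertices of one part passes through a vertex of degree at least two in the other part.

For~\eqref{big-c}, suppose that $B=B_1\star B_2$ with neither factor isomorphic to $K_2$. By~\eqref{big-a} and~\eqref{big-b}, some $u\in U(B_1)$ has distinct neighbors $w_1,w_2$, and some $w\in W(B_2)$ has distinct neighbors $u_1,u_2$. Then $(u,u_1),(w_1,w),(u,u_2),(w_2,w)$ form a $4$-cycle.
\end{proof}

We use Lemma~\ref{lem:bigraph}\,\eqref{big-a} without further mention. For brevity, call a graph \emph{admissible} if it is connected, twin-free and non-bipartite. It is standard that $\D\Gamma$ is connected if and only if $\Gamma$ is connected and non-bipartite. Thus $\Gamma$ is admissible if and only if $\D\Gamma$ is connected and twin-free, and by~\eqref{eq:basic}, a direct product of two graphs is admissible if and only if both factors are.

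An element of $\TFA(\Gamma):=\Aut^+(\D\Gamma)$ is a pair $(\alpha,\beta)$ of permutations of $V(\Gamma)$ such that $(s,t)\in A(\Gamma)\Leftrightarrow(s^\alpha,t^\beta)\in A(\Gamma)$. Such a pair is called a \emph{TF-automorphism} of $\Gamma$. It is \emph{diagonal} if $\alpha=\beta$, in which case $\alpha\in\Aut(\Gamma)$. Statement~\eqref{adm-a} below comes from~\cite{LMS2015}.

\begin{lemma}\label{lem:admissible}
Let $\Gamma$ be an admissible graph.
\begin{enumerate}[\rm(a)]
\item\label{adm-a} $\Gamma$ is stable if and only if all its TF-automorphisms are diagonal.
\item\label{adm-b} If $\Gamma$ is stable, then so is each of its direct factors.
\item\label{adm-c} $\Gamma$ is a direct factor of a connected bipartite graph $\Sigma$ if and only if $\D\Gamma$ is a fibre factor of $\Sigma$.
\end{enumerate}
\end{lemma}

\begin{proof}
As $\Gamma\times K_2$ is connected, each of its automorphisms preserves or exchanges its two parts. Hence $\Aut(\Gamma\times K_2)=\TFA(\Gamma)\rtimes\Aut(K_2)$, which gives~\eqref{adm-a}. A non-diagonal TF-automorphism of a direct factor extends to one of $\Gamma$ by acting trivially on the other factor, so~\eqref{adm-b} follows.

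The ``if'' part of~\eqref{adm-c} is clear from~\eqref{eq:basic}. Suppose that $\Sigma\cong\Gamma\times\Sigma'$ as graphs. Two non-bipartite graphs have closed walks of a common odd length, so their product is non-bipartite. Therefore $\Sigma'$ is bipartite. Since $\Sigma$ has only one bipartition, it is isomorphic as a bigraph to $\D\Gamma\star\Sigma'$ or to $\D\Gamma\star(\Sigma')^\op$.
\end{proof}

A finite graph with more than one vertex is \emph{direct-prime} if it is not a direct product of two graphs with fewer vertices. We need the following theorem of McKenzie~\cite{McKenzie1971}; see also~\cite[Chapter~8]{HIK2011}.

\begin{lemma}\label{lem:unique}
Every finite admissible graph is a direct product of direct-prime graphs, and these are unique up to isomorphism and order.
\end{lemma}

The rest of this section is used only in Subsections~\ref{subsec:positive} and~\ref{subsec:correction}, and concerns finite graphs. In the \emph{Cartesian product} $\Gamma\Bbox\Sigma$, two elements of $V(\Gamma)\times V(\Sigma)$ are adjacent when they are equal in one coordinate and adjacent in the other. The terms \emph{Cartesian-prime} and \emph{Cartesian-coprime} are defined as for the direct product. The \emph{Boolean square} of $\Gamma$ joins two distinct vertices of $\Gamma$ when they have a common neighbor. An edge $\{x,y\}$ of the Boolean square is \emph{dispensable} if, with neighborhoods taken in $\Gamma$, some vertex $z$ satisfies both
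\begin{equation}\label{eq:dispensable}
N(x)\cap N(y)\subsetneq N(x)\cap N(z)\quad\text{or}\quad N(x)\subsetneq N(z)\subsetneq N(y)
\end{equation}
and the same condition with $x$ and $y$ interchanged. Deleting the dispensable edges leaves the \emph{Cartesian skeleton} $S(\Gamma)$, which is allowed to be edgeless. By~\cite[Propositions~8.10 and~8.13]{HIK2011}, we have $S(\Gamma\times\Sigma)=S(\Gamma)\Bbox S(\Sigma)$ for twin-free graphs without isolated vertices, and the skeleton of a connected bigraph $B$ has exactly two components, $S_U(B)$ on $U(B)$ and $S_W(B)$ on $W(B)$. The skeleton is computed separately in each component of a graph, and $B\star C$ is a component of $B\times C$. Hence
\begin{equation}\label{eq:skeleton}
S_X(B\star C)=S_X(B)\Bbox S_X(C)\ \text{ and }\ S_X(\D\Gamma)\cong S(\Gamma)\quad\text{for }X\in\{U,W\},
\end{equation}
whenever $B$ and $C$ are connected twin-free bigraphs and $\Gamma$ is admissible.

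\section{Common refinements of fibre products}\label{sec:refine}

In this section we show that connected twin-free bigraphs have the strict refinement property, a notion due to Chang, J\'onsson and Tarski~\cite{CJT1964}. For finite bigraphs, Wang~\cite{Wang2026} obtained an equivalent statement from a theorem of McKenzie~\cite{McKenzie1971}. We need the refinement in a canonical form and without finiteness, so we give a direct proof. Like the arguments in~\cite{McKenzie1971} and~\cite[Chapter~8]{HIK2011}, it rests on inclusions between intersections of neighborhoods.

Write $x\approx y$ if the vertices $x$ and $y$, possibly equal, have a common neighbor. In a connected bigraph, any two vertices of the same part are linked by a finite chain of steps $\approx$.

In the next two lemmas, $B=B_1\star B_2$ is a connected twin-free bigraph, and $x\mapsto(\overline{x},\widehat{x})$ is an isomorphism from $B$ to a second fibre product $C_1\star C_2$. This isomorphism carries $N(x)\cap N(y)$ to $(N(\overline{x})\cap N(\overline{y}))\times(N(\widehat{x})\cap N(\widehat{y}))$, and so
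\begin{equation}\label{eq:project}
\{\overline{z}:z\in N(x)\cap N(y)\}=N(\overline{x})\cap N(\overline{y})\quad\text{whenever }x\approx y.
\end{equation}

\begin{lemma}\label{lem:rectangle}
Let $p\approx p'$ in $U(B_1)$ and $q\approx q'$ in $U(B_2)$, and put
\[
a=(p,q),\quad b=(p,q'),\quad c=(p',q'),\quad d=(p',q).
\]
\begin{enumerate}[\rm(a)]
\item\label{rect-a} If $\overline{a}=\overline{c}$, then $\overline{a}=\overline{b}$.
\item\label{rect-b} If $\overline{a}=\overline{b}$, then $\overline{d}=\overline{c}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Both $N(a)\cap N(c)$ and $N(b)\cap N(d)$ equal the nonempty set $(N(p)\cap N(p'))\times(N(q)\cap N(q'))$. Thus~\eqref{eq:project} yields
\begin{equation}\label{eq:diagonals}
N(\overline{a})\cap N(\overline{c})=N(\overline{b})\cap N(\overline{d}).
\end{equation}
We claim that, for each $t\in U(C_1)$,
\begin{equation}\label{eq:corner}
N(\overline{b})\cap\big(N(\overline{a})\cup N(\overline{c})\big)\subseteq N(t)\ \Rightarrow\ N(\overline{b})\subseteq N(t).
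\end{equation}
Assume the left-hand side, and let $z=(r,s)\in U(B_1)\times U(B_2)$ be the vertex with $\overline{z}=t$ and $\widehat{z}=\widehat{b}$. If $y$ is adjacent to $b$ and to one of $a$ and $c$, then $\overline{y}\in N(t)$ and $\widehat{y}\in N(\widehat{b})$, so $y$ is adjacent to $z$. Therefore $N(z)=N(r)\times N(s)$ contains the two nonempty sets
\begin{align*}
N(b)\cap N(a)&=N(p)\times(N(q)\cap N(q')),\\
N(b)\cap N(c)&=(N(p)\cap N(p'))\times N(q').
\end{align*}
It follows that $N(p)\subseteq N(r)$ and $N(q')\subseteq N(s)$, that is, $N(b)\subseteq N(z)$. Projecting to $C_1$ proves~\eqref{eq:corner}. Since $p,p'$ may be interchanged, and so may $q,q'$, the implication~\eqref{eq:corner} remains true with $(b;a,c)$ replaced by $(c;b,d)$ or $(d;a,c)$.

Suppose that $\overline{a}=\overline{c}$. Then~\eqref{eq:diagonals} gives $N(\overline{a})\subseteq N(\overline{b})$, and~\eqref{eq:corner} with $t=\overline{a}$ gives the reverse inclusion. As $C_1$ is twin-free, $\overline{a}=\overline{b}$.

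Suppose that $\overline{a}=\overline{b}$. Then~\eqref{eq:diagonals} gives $N(\overline{c})\cap N(\overline{b})\subseteq N(\overline{d})$ and $N(\overline{d})\cap N(\overline{a})\subseteq N(\overline{c})$. Applying~\eqref{eq:corner} to $(c;b,d)$ with $t=\overline{d}$, and to $(d;a,c)$ with $t=\overline{c}$, we obtain $N(\overline{c})=N(\overline{d})$. Hence $\overline{d}=\overline{c}$.
\end{proof}

\begin{lemma}\label{lem:kernel}
Let $(p,q),(p',q')\in U(B)$ with $\overline{(p,q)}=\overline{(p',q')}$. Then $\overline{(r,q)}=\overline{(r,q')}$ for all $r\in U(B_1)$, and $\overline{(p,s)}=\overline{(p',s)}$ for all $s\in U(B_2)$.
\end{lemma}

\begin{proof}
Since $C_2$ is connected and $C_1$ has no isolated vertex, there is a chain
\[
(p,q)=(p_0,q_0)\approx(p_1,q_1)\approx\cdots\approx(p_n,q_n)=(p',q')
\]
whose terms all have the same image in $C_1$. For each $i<n$ we have $p_i\approx p_{i+1}$ and $q_i\approx q_{i+1}$, so Lemma~\ref{lem:rectangle}\,\eqref{rect-a} shows that $\overline{(r,q_i)}=\overline{(r,q_{i+1})}$ holds for $r=p_i$. By Lemma~\ref{lem:rectangle}\,\eqref{rect-b}, this equality passes from $r$ to every $r'\approx r$. As $B_1$ is connected, it holds for all $r\in U(B_1)$. Letting $i$ vary proves the first assertion, and the second follows by interchanging $B_1$ and $B_2$.
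\end{proof}

By an \emph{equivalence} $\theta$ on a bigraph $B$ we mean an equivalence relation $\theta^U$ on $U(B)$ together with an equivalence relation $\theta^W$ on $W(B)$. The quotient $B/\theta$ has the classes as vertices and the images of the edges of $B$ as edges. A pair $(\theta_1,\theta_2)$ of equivalences is a \emph{splitting} of $B$ if the natural map $B\to(B/\theta_1)\star(B/\theta_2)$ is an isomorphism. Every isomorphism $B\to B_1\star B_2$ gives a splitting with $B/\theta_i\cong B_i$, in which $\theta_i$ relates the vertices with equal $i$-th coordinates.

\begin{proposition}\label{prop:refine}
Let $(\theta_1,\theta_2)$ and $(\eta_1,\eta_2)$ be splittings of a connected twin-free bigraph $B$. For $i,j\in\{1,2\}$, let $\kappa_{ij}$ be the equivalence generated by $\theta_i$ and $\eta_j$, and let $F_{ij}=B/\kappa_{ij}$. Then the natural map
\[
B\to F_{11}\star F_{12}\star F_{21}\star F_{22}
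\]
is an isomorphism, $\theta_i=\kappa_{i1}\cap\kappa_{i2}$ and $\eta_j=\kappa_{1j}\cap\kappa_{2j}$. In particular,
\[
B/\theta_i\cong F_{i1}\star F_{i2}\ \text{ and }\ B/\eta_j\cong F_{1j}\star F_{2j},
\]
and if $F_{12}\cong F_{21}\cong K_2$, then $(\theta_1,\theta_2)=(\eta_1,\eta_2)$.
\end{proposition}

\begin{proof}
Use the first splitting to identify $B$ with $B_1\star B_2$, and write $U_i=U(B_i)$. For $j\in\{1,2\}$, let $\rho_{1j}$ relate $p,p'\in U_1$ when $(p,s)\mathrel{\eta_j}(p',s)$ for all $s\in U_2$, and let $\rho_{2j}$ relate $q,q'\in U_2$ when $(r,q)\mathrel{\eta_j}(r,q')$ for all $r\in U_1$. These are equivalence relations. By Lemma~\ref{lem:kernel} with $C_1=B/\eta_j$, and by transitivity of $\eta_j$,
\begin{equation}\label{eq:kernel}
(p,q)\mathrel{\eta_j}(p',q')\ \Leftrightarrow\ p\mathrel{\rho_{1j}}p'\ \text{ and }\ q\mathrel{\rho_{2j}}q'.
\end{equation}
Consequently, two vertices of $U(B)$ are related by $\kappa_{ij}$ exactly when their $i$-th coordinates are related by $\rho_{ij}$. So we may identify $U_{ij}:=U(F_{ij})$ with $U_i/\rho_{ij}$. Now~\eqref{eq:kernel} says that $\eta_j=\kappa_{1j}\cap\kappa_{2j}$ on $U(B)$ and that $U(B/\eta_j)=U_{1j}\times U_{2j}$. Since $(\eta_1,\eta_2)$ is a splitting, the natural map
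\[
U_1\times U_2\to(U_{11}\times U_{12})\times(U_{21}\times U_{22})
\]
is a bijection. It is the product of the natural maps $U_i\to U_{i1}\times U_{i2}$, so these are bijections too, whence $\theta_i=\kappa_{i1}\cap\kappa_{i2}$ on $U(B)$. The same argument applied to $B^\op$ deals with $W(B)$.

Thus the map in the statement is bijective on vertices, and it sends edges to edges. An edge of the target is given by four edges $e_{ij}$ of $B$, of which $e_{ij}$ supplies the coordinate $ij$. As $(\theta_1,\theta_2)$ is a splitting, for each $j$ there is an edge $f_j$ of $B$ that agrees with $e_{1j}$ in the coordinates $11,12$ and with $e_{2j}$ in the coordinates $21,22$. As $(\eta_1,\eta_2)$ is a splitting, some edge of $B$ agrees with $f_1$ in the coordinates $11,21$ and with $f_2$ in the coordinates $12,22$. This edge maps to the given one, so the map is an isomorphism. The last assertions follow at once.
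\end{proof}

Each finite connected twin-free bigraph is a product of fibre-primes, by induction on its order; the empty product is $K_2$. Proposition~\ref{prop:refine} therefore recovers~\cite[Theorems~1.3 and~1.4]{Wang2026} in the following form.

\begin{corollary}\label{cor:coordinates}
Let $\varphi\colon Q_1\star\cdots\star Q_r\to R_1\star\cdots\star R_s$ be an isomorphism, where all the factors are finite, connected, twin-free and fibre-prime. Then $r=s$, and after the $R_j$ are reordered, $\varphi$ is a product of isomorphisms $Q_i\to R_i$. In particular, if each fibre-prime $Q$ has multiplicity $m_Q$ in a finite connected twin-free bigraph $B$, then
\begin{equation}\label{eq:wreath}
\Aut^+(B)\cong\prod_Q\Aut^+(Q)\wr S_{m_Q}.
\end{equation}
\end{corollary}

\begin{proof}
We use induction on $r$, the case $r=0$ being clear. Since $\varphi$ is injective and $|U(Q_1)|\geq2$, some coordinate of $x^\varphi$, say the $R_1$-coordinate, depends on the $Q_1$-coordinate of $x$. Apply Proposition~\ref{prop:refine} to the splittings given by $Q_1\star(Q_2\star\cdots\star Q_r)$ and, through $\varphi$, by $R_1\star(R_2\star\cdots\star R_s)$. If $F_{11}\cong K_2$, then $\eta_1=\kappa_{21}\supseteq\theta_2$, contrary to the choice of $R_1$. Since $Q_1\cong F_{11}\star F_{12}$ and $R_1\cong F_{11}\star F_{21}$ are fibre-prime, we get $F_{12}\cong F_{21}\cong K_2$. So the two splittings coincide. This means that $\varphi$ is the product of an isomorphism $Q_1\to R_1$ and an isomorphism between the remaining products, to which induction applies. As all parts have at least two vertices, $\varphi$ determines the reordering and the isomorphisms of the factors, and~\eqref{eq:wreath} follows.
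\end{proof}

\section{Twisted squares}\label{sec:twisted}

\begin{lemma}\label{lem:twisted}
Let $B$ and $C$ be connected twin-free bigraphs.
\begin{enumerate}[\rm(a)]
\item\label{tw-a} $\Lambda(B\star C)\cong\Lambda(B)\times\Lambda(C)$, and $\Lambda(B)$ has a loop at each $(u,w)\in E(B)$.
\item\label{tw-b} $\D\Lambda(B)\cong B\star B^\op$, where the $B$-coordinate of $(u,w)$ is $u$ in the first part and $w$ in the second part. In particular, $\Lambda(B)$ is admissible.
\item\label{tw-c} If $\Lambda(B)$ is stable, then $B$ is rigid.
\end{enumerate}
\end{lemma}

\begin{proof}
Statement~\eqref{tw-a} is immediate from Definition~\ref{def:twisted}. The isomorphism in~\eqref{tw-b} is the identity on the first part and $(u,w)\mapsto(w,u)$ on the second. For $g\in\Aut^+(B)$, the permutations $\alpha\colon(u,w)\mapsto(u^g,w)$ and $\beta\colon(u,w)\mapsto(u,w^g)$ form a TF-automorphism of $\Lambda(B)$, which is diagonal only if $g=1$. Hence~\eqref{tw-c} follows from Lemma~\ref{lem:admissible}\,\eqref{adm-a}.
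\end{proof}

A direct factorization of $\Gamma$ gives a fibre factorization of $\D\Gamma$, and Lemma~\ref{lem:twisted}\,\eqref{tw-b} exhibits a second way in which $\D\Gamma$ can factorize. The key step towards Theorem~\ref{thm:main} is that every factorization of $\D\Gamma$ combines these two. A related decomposition, at the level of Cartesian skeletons, is used in~\cite[Section~4]{GLX2025} and~\cite{WG2026}.

\begin{proposition}\label{prop:decompose}
Let $\Gamma$ be an admissible graph with $\D\Gamma\cong B\star C$. Then there are graphs $\Delta_1,\Delta_2$ and a bigraph $F$ such that
\[
\Gamma\cong\Delta_1\times\Lambda(F)\times\Delta_2,\qquad B\cong\D\Delta_1\star F,\qquad C\cong F^\op\star\D\Delta_2.
\]
\end{proposition}

\begin{proof}
Let $V=V(\Gamma)$, and let $(\theta_1,\theta_2)$ be the splitting of $\D\Gamma$ given by $B\star C$. Both $\theta_i^U$ and $\theta_i^W$ are equivalence relations on $V$. Since $A(\Gamma)$ is symmetric, setting $\eta_i^U=\theta_i^W$ and $\eta_i^W=\theta_i^U$ defines another splitting $(\eta_1,\eta_2)$ of $\D\Gamma$. We apply Proposition~\ref{prop:refine} to these two splittings.

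The relations $\kappa_{ij}^U$ and $\kappa_{ji}^W$ are equal, as each is generated by $\theta_i^U$ and $\theta_j^W$. Let $V_{ij}=V/\kappa_{ij}^U$, and write $v_{ij}$ for the class in $V_{ij}$ of a vertex $v$. Then $F_{ij}$ has first part $V_{ij}$, second part $V_{ji}$ and edge set
\[
E(F_{ij})=\{(u_{ij},v_{ji}):(u,v)\in A(\Gamma)\}.
\]
The symmetry of $A(\Gamma)$ now gives $F_{ji}=F_{ij}^\op$. Thus $F_{ii}=\D\Delta_i$ for a graph $\Delta_i$ on $V_{ii}$, and $F_{21}=F^\op$ for $F:=F_{12}$. The formulas for $B$ and $C$ follow from Proposition~\ref{prop:refine}. By the same proposition, $v\mapsto(v_{11},(v_{12},v_{21}),v_{22})$ is a bijection from $V$ to $V_{11}\times(V_{12}\times V_{21})\times V_{22}$, and $(u,v)\in A(\Gamma)$ if and only if
\[
(u_{11},v_{11})\in A(\Delta_1),\quad (u_{12},v_{21}),(v_{12},u_{21})\in E(F),\quad (u_{22},v_{22})\in A(\Delta_2).
\]
This is precisely adjacency in $\Delta_1\times\Lambda(F)\times\Delta_2$.
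\end{proof}

The remainder of this section concerns finite graphs, and is needed only in Section~\ref{sec:exceptional}.

\begin{lemma}\label{lem:prime}
A finite admissible graph $\Gamma$ is direct-prime if and only if either $\D\Gamma$ is fibre-prime, or $\Gamma\cong\Lambda(Q)$ for some connected twin-free fibre-prime $Q$.
\end{lemma}

\begin{proof}
Let $\Gamma$ be direct-prime, and apply Proposition~\ref{prop:decompose} with $B$ a fibre-prime factor of $\D\Gamma$. Then $B\cong\D\Delta_1$ or $B\cong F$. Accordingly, $\Delta_1$ or $\Lambda(F)$ has more than one vertex, and so is isomorphic to $\Gamma$.

Conversely, if $\D\Gamma$ is fibre-prime, then $\Gamma$ is direct-prime by~\eqref{eq:basic}. Suppose that $Q$ is fibre-prime and $\Lambda(Q)=\Delta\times\Delta'$, where both factors have more than one vertex. Then $Q\star Q^\op\cong\D\Lambda(Q)=\D\Delta\star\D\Delta'$. By Corollary~\ref{cor:coordinates}, both $\D\Delta$ and $\D\Delta'$ are fibre-prime, and the projection to one of them, say $\D\Delta$, has the same fibres as the projection to $Q$. The projection to $\D\Delta$ is the same map on the two parts. By Lemma~\ref{lem:twisted}\,\eqref{tw-b}, the maps $(u,w)\mapsto u$ and $(u,w)\mapsto w$ then have the same fibres, which is impossible as $|U(Q)|\geq2$.
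\end{proof}

By Lemmas~\ref{lem:unique} and~\ref{lem:prime}, the direct-prime factorization of a finite admissible graph has the form
\begin{equation}\label{eq:factorization}
\Gamma=\Lambda(Q_1)\times\cdots\times\Lambda(Q_r)\times\Delta_1^{n_1}\times\cdots\times\Delta_s^{n_s},
\end{equation}
where $r,s\geq0$, all $Q_i$ and $\D\Delta_j$ are fibre-prime, the $\Delta_j$ are pairwise non-isomorphic, and $\Delta_j^{n_j}$ is the direct product of $n_j\geq1$ copies of $\Delta_j$. The next result reduces the stability of $\Gamma$ to that of graphs with fibre-prime double cover.

\begin{proposition}\label{prop:stable}
The graph $\Gamma$ in~\eqref{eq:factorization} is stable if and only if each $Q_i$ is rigid, each $\Delta_j$ is stable, and no two of $Q_1,\ldots,Q_r,\D\Delta_1,\ldots,\D\Delta_s$ are isomorphic as graphs.
\end{proposition}

\begin{proof}
The fibre-prime factors of $\D\Gamma$ are $Q_i$ and $Q_i^\op$ for each $i$, together with $n_j$ copies of $\D\Delta_j$ for each $j$.

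Assume the three conditions, and let $t$ be the number of $i$ with $Q_i\cong Q_i^\op$. Then~\eqref{eq:wreath} gives
\[
|\TFA(\Gamma)|=2^t\prod_{j=1}^s|\Aut(\Delta_j)|^{n_j}\,n_j!.
\]
If a graph automorphism $\sigma$ of $Q_i$ exchanges the parts, then $(u,w)\mapsto(w^\sigma,u^\sigma)$ is a non-identity automorphism of $\Lambda(Q_i)$. Since $\Aut(\Gamma)$ contains the direct product of the groups $\Aut(\Lambda(Q_i))$ and $\Aut(\Delta_j)\wr S_{n_j}$, we obtain $|\Aut(\Gamma)|\geq|\TFA(\Gamma)|$. Hence every TF-automorphism is diagonal, and $\Gamma$ is stable.

Conversely, let $\Gamma$ be stable. The first two conditions follow from Lemmas~\ref{lem:admissible}\,\eqref{adm-b} and~\ref{lem:twisted}\,\eqref{tw-c}. An isomorphism between two fibre-prime factors of $\D\Gamma$ yields a TF-automorphism $(\alpha,\beta)$ of $\Gamma$, which exchanges these two coordinates by means of the isomorphism and its inverse and fixes all other coordinates.

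Suppose that $Q_i$ is isomorphic as a graph to another member of the list. Then it is isomorphic as a bigraph to a fibre-prime factor arising from a different direct factor in~\eqref{eq:factorization}. Consider the corresponding $(\alpha,\beta)$, and write $(u,w)$ for the $\Lambda(Q_i)$-coordinate of a vertex of $\Gamma$. By Lemma~\ref{lem:twisted}\,\eqref{tw-b}, $\alpha$ changes the entry $u$ of some vertex, whereas $\beta$ never does. This contradicts stability. Finally, suppose that $\D\Delta_j$ and $\D\Delta_k$ are isomorphic as graphs, with $j\neq k$. By~\eqref{eq:basic} there is a bigraph isomorphism between them, that is, a pair $(g,h)$ of bijections $V(\Delta_j)\to V(\Delta_k)$. For the corresponding TF-automorphism, $\alpha=\beta$ forces $g=h$. Then $\Delta_j\cong\Delta_k$, a contradiction.
\end{proof}

\section{Proofs of Theorems~\ref{thm:main} and~\ref{thm:index}}\label{sec:main}

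Throughout this section, $\Gamma$ is admissible and $\Sigma$ is a connected twin-free bigraph. Thus $\Gamma\times\Sigma=\D\Gamma\star\Sigma$ is connected and twin-free, and each of its graph automorphisms either preserves or exchanges its two parts.

\subsection{Proof of Theorem~\ref{thm:main}}

\eqref{main-a}\,$\Rightarrow$\,\eqref{main-b}. Let $(\Gamma,\Sigma)$ be stable. As in~\cite[Theorem~1.4(a)]{WQX2025}, each $(\alpha,\beta)\in\TFA(\Gamma)$ gives an automorphism of $\Gamma\times\Sigma$ acting as $(\alpha,\id)$ on the first part and as $(\beta,\id)$ on the second. It is not unexpected, so $\alpha=\beta$. Hence $\Gamma$ is stable. Next let $\D\Gamma=B\star C$ and $\Sigma=B\star C'$. Then
\[
((b,c),(b',c'))\mapsto((b',c),(b,c'))
\]
is an automorphism of $\D\Gamma\star\Sigma$. If $B\not\cong K_2$, then $|U(B)|\geq2$, so the $\Sigma$-coordinate of the image depends on the $\Gamma$-coordinate and the automorphism is unexpected. Therefore $B\cong K_2$.

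\eqref{main-b}\,$\Rightarrow$\,\eqref{main-a}. Let $\tau\in\Aut(\Gamma\times\Sigma)$. Put $\Sigma'=\Sigma$ if $\tau$ preserves the parts, and $\Sigma'=\Sigma^\op$ otherwise. Then $\tau$ is a bigraph isomorphism from $\D\Gamma\star\Sigma$ to $\D\Gamma\star\Sigma'$. Apply Proposition~\ref{prop:refine} to the natural splitting of $\D\Gamma\star\Sigma$ and the splitting given by $\tau$. We find that $F_{12}$ is a common fibre factor of $\D\Gamma$ and $\Sigma'$, and $F_{21}$ is a common fibre factor of $\Sigma$ and $\D\Gamma$. Since $\D\Gamma$ equals its opposite, it is fibre-coprime to $\Sigma^\op$ as well as to $\Sigma$. Hence $F_{12}\cong F_{21}\cong K_2$, and the two splittings coincide. In other words, $\tau$ is the product of some $(\alpha,\beta)\in\Aut^+(\D\Gamma)$ and an isomorphism $\sigma\colon\Sigma\to\Sigma'$. The stability of $\Gamma$ gives $\alpha=\beta\in\Aut(\Gamma)$, and $\sigma$ is an automorphism of the graph $\Sigma$. So $\tau=(\alpha,\sigma)\in\Aut(\Gamma)\times\Aut(\Sigma)$.

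\eqref{main-b}\,$\Rightarrow$\,\eqref{main-c}. If $B$ is a fibre factor of $\Sigma$ and $\Lambda(B)$ is a direct factor of $\Gamma$, then $B$ is also a fibre factor of $\D\Gamma$ by~\eqref{eq:basic} and Lemma~\ref{lem:twisted}\,\eqref{tw-b}. Hence $B\cong K_2$.

\eqref{main-c}\,$\Rightarrow$\,\eqref{main-b}. Let $\D\Gamma\cong B\star C$ and $\Sigma\cong B\star C'$. By Proposition~\ref{prop:decompose}, we can write $\Gamma\cong\Delta_1\times\Lambda(F)\times\Delta_2$ with $B\cong\D\Delta_1\star F$. Then
\[
\Sigma\cong\D\Delta_1\star(F\star C')=\Delta_1\times(F\star C').
\]
As $\Gamma$ and $\Sigma$ are coprime, $\Delta_1$ has only one vertex. Thus $B\cong F$, and $\Lambda(B)$ is a direct factor of $\Gamma$. Since $\Gamma$ is stable, Lemmas~\ref{lem:admissible}\,\eqref{adm-b} and~\ref{lem:twisted}\,\eqref{tw-c} show that $B$ is rigid. Now~\eqref{main-c} gives $B\cong K_2$, as required.\qed

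\subsection{Proof of Theorem~\ref{thm:index}}

The multiplicity of $Q$ in $\D\Gamma\star\Sigma$ is $a_Q+b_Q$. Applying~\eqref{eq:wreath} to $\D\Gamma$, $\Sigma$ and $\D\Gamma\star\Sigma$, we obtain
\[
|\Aut^+(\D\Gamma\star\Sigma)|=|\TFA(\Gamma)|\,|\Aut^+(\Sigma)|\prod_Q\binom{a_Q+b_Q}{a_Q}.
\]
By Corollary~\ref{cor:coordinates}, a finite connected twin-free bigraph has a graph automorphism exchanging its parts if and only if each $Q$ has the same multiplicity in it as $Q^\op$. Since $a_Q=a_{Q^\op}$ for all $Q$, this happens for $\D\Gamma\star\Sigma$ exactly when it happens for $\Sigma$. Therefore
\[
|\Aut(\Gamma\times\Sigma):\Aut^+(\D\Gamma\star\Sigma)|=|\Aut(\Sigma):\Aut^+(\Sigma)|.
\]
The theorem follows from these two equalities and $\iota(\Gamma,K_2)=|\TFA(\Gamma)|/|\Aut(\Gamma)|$.\qed

\section{Exceptional pairs of finite graphs}\label{sec:exceptional}

All graphs in this section are finite. A fibre factor of a rigid bigraph is rigid. So, passing to a fibre-prime factor of $B$ in Theorem~\ref{thm:main}\,\eqref{main-c} and using Lemma~\ref{lem:twisted}\,\eqref{tw-a}, we obtain the following.

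\begin{lemma}\label{lem:witness}
A nontrivial pair $(\Gamma,\Sigma)$ with $\Gamma$ stable and $\Sigma$ bipartite is exceptional if and only if $\Sigma$ has a rigid fibre-prime factor $Q$ such that $\Lambda(Q)$ is a direct factor of $\Gamma$.
\end{lemma}

Our counterexamples all come from one construction.

\begin{lemma}\label{lem:construct}
Let $Q$ be a rigid fibre-prime factor of a connected twin-free bigraph $\Sigma$, and let $n\geq3$ be odd. If neither $\Lambda(Q)$ nor the cycle $C_n$ is a direct factor of $\Sigma$, then $(\Lambda(Q)\times C_n,\Sigma)$ is a loopless exceptional pair. This applies in particular when $\Sigma=Q$.
\end{lemma}

\begin{proof}
The graph $\Gamma=\Lambda(Q)\times C_n$ is admissible, and it is loopless because $C_n$ is. The double cover $\D C_n\cong C_{2n}$ has $4n$ graph automorphisms, so $C_n$ is stable. Moreover, $C_{2n}$ is fibre-prime by Lemma~\ref{lem:bigraph}\,\eqref{big-c}, and it is not isomorphic to $Q$ as it is not rigid. Hence $\Gamma$ is stable by Proposition~\ref{prop:stable}. By Lemmas~\ref{lem:unique} and~\ref{lem:prime}, the only direct-prime factors of $\Gamma$ are $\Lambda(Q)$ and $C_n$, so $\Gamma$ is coprime to $\Sigma$. The pair is thus nontrivial, and it is exceptional by Lemma~\ref{lem:witness}. The last statement follows from Lemma~\ref{lem:admissible}\,\eqref{adm-c}, since neither $Q\star Q^\op$ nor $C_{2n}$ is a fibre factor of $Q$.
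\end{proof}

\subsection{Proof of Theorem~\ref{thm:counter}}

Represent $P_4$ as the bigraph with both parts $\{0,1\}$ and edges $(a,b)$ with $ab=0$. It is connected, twin-free and rigid, and it is fibre-prime by Lemma~\ref{lem:bigraph}\,\eqref{big-c}. In $\Lambda(P_4)$, the vertices $(a,b)$ and $(c,d)$ are adjacent when $ad=bc=0$. Hence $\Lambda(P_4)\cong\Lambda_0$, with center $(0,0)$ and loopless leaf $(1,1)$. The first assertion is now Lemma~\ref{lem:construct} with $\Sigma=Q=P_4$ and $n=3$.

Let $(\Gamma,\Sigma)$ be any counterexample. By Theorem~\ref{thm:main} it is exceptional, so $\Gamma\cong\Lambda(Q)\times\Delta$ with $Q$ as in Lemma~\ref{lem:witness}. Since $\Lambda(Q)$ has a loop and $\Gamma$ has none, $\Delta$ is loopless. It is also non-bipartite, so $|V(\Delta)|\geq3$, with equality only for $K_3$. Both parts of $Q$ have at least two vertices, and therefore
\[
|V(\Gamma)|=|U(Q)|\,|W(Q)|\,|V(\Delta)|\geq12\ \text{ and }\ |V(\Sigma)|\geq|U(Q)|+|W(Q)|\geq4.
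\]
The only connected twin-free bigraph with two parts of size two is $P_4$, which settles the cases of equality.\qed

\begin{remark}
The smallest counterexample can also be checked by hand. Let $o$ be the center of $\Lambda_0$, let $x$ and $y$ be its leaves with loops, and let $\Gamma=\Lambda_0\times K_3$.

Take $(\alpha,\beta)\in\TFA(\Gamma)$. Both $\alpha$ and $\beta$ preserve degrees, which are $8$ over $o$, $4$ over $x$ and $y$, and $2$ over the third leaf. Since $(o,i)$ is non-adjacent to $(v,j)$ exactly when $i=j$, the maps $\alpha$ and $\beta$ induce one and the same permutation of the $K_3$-coordinate, which we may assume to be trivial. Then each of them can only exchange some of the pairs $(x,i),(y,i)$. For $i\neq j$, the map $\alpha$ exchanges the $i$-th pair if and only if $\beta$ exchanges the $j$-th. Thus $\alpha=\beta$, so $\Gamma$ is stable and $|\Aut(\Gamma)|=12$.

A common direct factor of $\Gamma$ and $P_4$ with more than one vertex would be admissible of order two, hence an edge with one loop. This graph has $4$ closed walks of length three, while $\Gamma$ has $18\cdot6=108$. The complementary factor of $\Gamma$ would be loopless with $27$ such walks, which is impossible as $6\nmid27$. Finally, in the coordinates of the above proof, the map acting as $((a,b),i,c)\mapsto((c,b),i,a)$ on the first part of $\Gamma\times P_4$ and as $((a,b),i,c)\mapsto((a,c),i,b)$ on the second is an unexpected automorphism. By Theorem~\ref{thm:index}, $|\Aut(\Gamma\times P_4)|=72$, three times the expected number.
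\end{remark}

\subsection{Proof of Theorem~\ref{thm:fixed}}

In both statements, the ``only if'' part follows from Lemma~\ref{lem:witness}, together with the coprimality of the pair in the case of~\eqref{fixed-b}. The rest of~\eqref{fixed-b} follows from Lemma~\ref{lem:construct}, applied to all odd $n>|V(\Sigma)|$.

For the ``if'' part of~\eqref{fixed-a}, suppose that $\Lambda(B)$ is a direct factor of $\Gamma$ with $B\not\cong K_2$. The isomorphism $\D\Lambda(B)\cong B\star B^\op$ is valid for any bigraph, so $B$ is connected and twin-free. By Lemmas~\ref{lem:twisted}\,\eqref{tw-a} and~\ref{lem:prime}, we have $r\geq1$ in~\eqref{eq:factorization}, and $Q_1$ is rigid by Proposition~\ref{prop:stable}. In view of Lemma~\ref{lem:witness}, it suffices to prove that $\Gamma$ and $Q_1$ are coprime. Let $\Delta$ be a common direct factor with more than one vertex. Then $\Delta$ is admissible, and Lemma~\ref{lem:admissible}\,\eqref{adm-c} gives $\D\Delta\cong Q_1$. So $\Delta$ is a direct-prime factor of $\Gamma$ with fibre-prime double cover, and Lemma~\ref{lem:unique} yields $\Delta\cong\Delta_j$ for some $j$. But $\D\Delta_j\cong Q_1$ contradicts Proposition~\ref{prop:stable}.\qed

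\subsection{Proof of Corollary~\ref{cor:positive}}\label{subsec:positive}

By Theorem~\ref{thm:main}, the equivalence can fail only for an exceptional pair. Let $(\Gamma,\Sigma)$ be exceptional, and take $Q$ as in Lemma~\ref{lem:witness}. Then $Q$ is a fibre factor of $\Sigma$, and $Q\star Q^\op$ is a fibre factor of $\D\Gamma$. We show that all four conditions fail.

Let $B$ be either $\Sigma$ or $\D\Gamma$, and fix a fibre-prime factorization of $B$. Since $Q$ is rigid, Corollary~\ref{cor:coordinates} shows that $\Aut^+(B)$ merely permutes the coordinates belonging to the copies of $Q$. So, for each vertex or edge $x$ of $Q$, the vertices or edges of $B$ all of whose $Q$-coordinates equal $x$ form a nonempty invariant set. By Lemma~\ref{lem:bigraph}\,\eqref{big-b}, $\Aut^+(B)$ has at least two orbits on $U(B)$ and at least three on $E(B)$. As every graph automorphism of $B$ preserves or exchanges the parts, the graph $B$ is neither vertex-transitive nor edge-transitive. Both properties pass from $\Gamma$ to $\Gamma\times K_2$, so~\eqref{pos-a} fails.

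The number of edges is multiplicative under $\star$, and $|E(\D\Gamma)|=|A(\Gamma)|$. Hence $m=|E(Q)|$ violates~\eqref{pos-b}. By~\eqref{eq:skeleton}, for each $X\in\{U,W\}$, the graph $S_X(Q)$ is a common Cartesian factor of $S(\Gamma)$ and $S_X(\Sigma)$ with at least two vertices, so~\eqref{pos-c} fails. Finally, if $\Sigma$ has no $4$-cycle or $S(\Sigma)$ has a Cartesian-prime component, then $\Sigma$ is fibre-prime by Lemma~\ref{lem:bigraph} and~\eqref{eq:skeleton}. In that case $\Sigma\cong Q$ is rigid, so~\eqref{pos-d} fails.\qed

\subsection{A correction to~\cite[Theorem~1.4(c)]{WQX2025}}\label{subsec:correction}

That statement asserts that a bipartite graph $\Sigma$ with parts $U$ and $W$ lies in no exceptional pair under the following hypotheses: $|U|,|W|\geq3$, neither component of the Boolean square of $\Sigma$ is complete, both components of $S(\Sigma)$ are Cartesian-prime, and some $\delta\in\Aut(S(\Sigma))$ has a fixed point in $U$ and none in $W$.

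Let $\Sigma$ be the $12$-cycle $(w_0,u_0,w_1,u_1,\ldots,w_5,u_5)$ with one pendant vertex attached to each of $w_0$, $w_1$ and $w_3$. Put $W=\{w_0,\ldots,w_5\}$, and let $U$ consist of the other nine vertices. Then $\Sigma$ is connected and twin-free and has no $4$-cycle, so it is fibre-prime. It is rigid, because no non-identity symmetry of a hexagon preserves the vertex set $\{0,1,3\}$. By Lemma~\ref{lem:construct}, $(\Lambda(\Sigma)\times K_3,\Sigma)$ is exceptional.

However, $\Sigma$ satisfies the above hypotheses. Distinct vertices of $\Sigma$ have at most one common neighbor, so~\eqref{eq:dispensable} forces $z=x$, while its counterpart forces $z=y$. Thus no edge is dispensable, and $S(\Sigma)$ is the Boolean square of $\Sigma$. Its component on $W$ is a hexagon, and its component on $U$ is a hexagon with triangles erected on three of its edges. Neither is complete, and both are Cartesian-prime as they contain no $4$-cycle. For $\delta$ we may take the map that fixes $U$ pointwise and rotates the hexagon on $W$.

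The proof in~\cite{WQX2025} treats $(\id,\delta)$ as an automorphism of $\Gamma\times\Sigma$, which requires $\delta\in\Aut(\Sigma)$. Once this is assumed, $\Sigma$ is not rigid, and the statement becomes a special case of Corollary~\ref{cor:positive}\,\eqref{pos-d}. The results of~\cite{WQX2025} on cycles are unaffected, since by Corollary~\ref{cor:positive}\,\eqref{pos-a} no cycle lies in an exceptional pair of finite graphs.

\end{document}
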